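\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Phase transitions with bounded index:\\ Rigidity without the Toda system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.}
Florit-Simon proved that finite index solutions of the Allen--Cahn equation with bounded energy density are one-dimensional in $\R^4$, and that in each dimension $4\le n\le 7$ this follows from the same statement for stable solutions. We give a short proof of these results which uses no approximate solutions, Fermi coordinates or Toda system.

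Stability, tested with $1-u^2$, bounds the defect in Modica's inequality. This one quantity controls both the curvature of the transition layers and the distance between them. It shows that two or more layers would have to separate faster than Hardy's inequality allows.

\tableofcontents

\section{Introduction}

\subsection{Phase transitions and the Morse index}
Let $W(u)=\frac14(1-u^2)^2$. We study solutions $u:\R^n\to[-1,1]$ of the Allen--Cahn equation
\begin{equation}\label{eq:AC}
\Delta u=W'(u),
\end{equation}
whose energy and second variation are
\[
\mathcal E(u,\Omega)=\int_\Omega \Big(\tfrac12|\nabla u|^2+W(u)\Big),\qquad Q(\eta)=\int\big(|\nabla\eta|^2+W''(u)\eta^2\big).
\]
A solution is \emph{stable} in $\Omega$ if $Q\ge0$ on $C^1_c(\Omega)$. Its \emph{Morse index} is the supremum of the dimensions of the subspaces of $C_c^1(\R^n)$ on which $Q$ is negative definite. It has \emph{bounded energy density} if $\mathcal E(u,B_R)\le CR^{n-1}$ for all $R>0$. We call it \emph{one-dimensional} if $u\equiv\pm1$ or $u=g(e\cdot x-s)$, where $g(t)=\tanh(t/\sqrt2)$, $e\in\Sp^{n-1}$ and $s\in\R$.

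On large scales the transition layers of $u$ resemble minimal hypersurfaces. The catenoid has finite index in every dimension, and in $\R^3$ there are finite index solutions of \eqref{eq:AC} modelled on it \cite{dPKW13}. The analogy fails from dimension four on. This was shown under axial symmetry by Gui--Wang--Wei \cite{GWW20}, and without symmetry by Florit-Simon \cite{F26}.

\subsection{Main results}
We give a new proof of the two classification theorems of \cite{F26}.

\begin{theorem}[Classification in $\R^4$]\label{thm:four}
Every solution $u:\R^4\to[-1,1]$ of \eqref{eq:AC} with finite Morse index and bounded energy density is one-dimensional.
\end{theorem}

\begin{theorem}[From stability to finite index]\label{thm:main}
Let $4\le n\le7$, and suppose that
\begin{equation}\label{star}\tag{$\star$}
\text{every stable solution $\R^n\to[-1,1]$ of \eqref{eq:AC} with bounded energy density is one-dimensional.}
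\end{equation}
Then every solution $u:\R^n\to[-1,1]$ of \eqref{eq:AC} with finite Morse index and bounded energy density is one-dimensional.
\end{theorem}

As in \cite{F26}, the first theorem is a case of the second, because \eqref{star} holds for $n=4$ by Florit-Simon--Serra \cite{FS25}. Statement \eqref{star} has since been obtained for all $n\le7$ \cite{LLW26,OAI26}. We do not reprove it, and we do not treat the structure theorem of \cite{F26} in $\R^3$.

\medskip
\noindent{\bf Earlier proofs.}
The proof in \cite{F26} starts from the second order estimates of Wang--Wei \cite{WW19} and finds graphical ends by an improvement of flatness in annuli. It then reworks the Lyapunov--Schmidt reduction of \cite{WW19} to obtain a stable Toda system with improved errors. It ends with the method of Dancer--Farina \cite{DF09} and Wang's Allard-type theorem \cite{Wan17}.

Liu--Luo--Wang--Wei--Wei--Wu \cite{LLW26} gave a second proof, which covers more general potentials and yields multiplicity one for blow-downs up to dimension ten. It builds on their sheeting theorem, which again rests on the Toda reduction. Long--Zou \cite{LZ26} removed the energy assumption by proving the energy bound and then applying \cite{LLW26}.

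Our proof of Theorem \ref{thm:main} uses none of these results. Besides linear elliptic theory, it needs only the standard theorems stated in Section \ref{sec:previous}.

\subsection{Overview of the proof}
Put $m=n-1$, $w=g^{-1}(u)$ and $P=1-|\nabla w|^2$. Modica's inequality says that $P\ge0$. We follow the outline of \cite{F26}, which is to find graphical ends and then show that there is only one.
\begin{itemize}
\item Testing stability with $1-u^2$ bounds $P$. In turn, $P$ bounds the mean curvature $H$ of the zero set, so that $\int_{B_r}|H|\le Cr^{m-2}$ (Section \ref{sec:defect}).
\item By this bound the zero set is uniformly flat at infinity. One application of the \emph{monotonicity identity} to each end gives decay of its tilt. Hence the ends are graphs $f_1<\dots<f_N$ over a single hyperplane (Section \ref{sec:structure}).
\item Between two graphs $\partial_nw$ has to change sign, which stability permits only if they are far apart. On average, $f_N-f_1\ge(\sqrt2\,(N-1)-o(1))\log R$ at distance $R$.
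\item We average the level sets in each layer against the weight $(0.9-|u|)_+$. An \emph{exact conservation law} bounds the Laplacian of the averaged graph, up to a negligible error, by the very integral of $P$ that stability controls. This replaces the Toda system. Hardy's test function then gives $f_N-f_1\le\gamma\log R$ on average, with $\gamma<N/\sqrt2$.
\item The two bounds force $N=1$, and a sliding argument finishes the proof (Section \ref{sec:proof}).
\end{itemize}

Several ingredients have precedents. The identity \eqref{eq:rho}, its use in the stability inequality, and a stronger form of the pointwise bound \eqref{eq:pointwise} appear in \cite{LZ26}, which builds on \cite{OAI26}. That paper also contains a sharp bound for $H$ by a weighted integral of $P$, proved by a finer analysis. See \cite{Cal26} for related $L^1$ bounds on $H$. Spherical means and radial Hardy tests are applied to the Toda equations in \cite{LLW26}, following K.~Wang. A separation bound starting from Rolle's theorem is also found in \cite{II26}. Lemma \ref{lem:potential} is an elementary case of the gradient potential estimates of \cite{Min11}, and the sliding argument follows \cite{BHM00}. To our knowledge, the use made here of the monotonicity identity and of the averaged conservation law is new.

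\section{Previous results from the literature}\label{sec:previous}

\begin{lemma}[Modica, \cite{Mod85,Mod89}]\label{lem:modica}
If $u:\R^n\to[-1,1]$ solves \eqref{eq:AC}, then $|\nabla u|^2\le2W(u)$, and $r^{1-n}\mathcal E(u,B_r(x))$ is nondecreasing in $r$ for every $x$.
\end{lemma}

Set $\sigma=\int_\R (g')^2=2\sqrt2/3$.

\begin{theorem}[Limit interfaces, \cite{HT00,TW12}]\label{thm:TW}
Let $\ep_k\to0$, and let $u_k:\R^n\to[-1,1]$ solve $\ep_k^2\Delta u_k=W'(u_k)$. Suppose that the measures $\mu_k=\big(\frac{\ep_k}2|\nabla u_k|^2+\frac1{\ep_k}W(u_k)\big)dx$ are locally uniformly bounded. Then there is a stationary integral $(n-1)$-varifold $V$ such that, along a subsequence:
\begin{itemize}
\item $\mu_k\rightharpoonup\sigma\|V\|$, and $\int\phi\big(x,(\nabla u_k)^\perp\big)\,\ep_k|\nabla u_k|^2\,dx\to\sigma V(\phi)$ for all continuous, compactly supported $\phi$.
\item Each compact set disjoint from $\spt\|V\|$ is disjoint from $\{u_k=0\}$ for large $k$.
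\end{itemize}
If $n\le7$ and the $u_k$ are stable in an open set $\Omega$ for large $k$, then $\spt\|V\|\cap\Omega$ is a smooth, embedded, stable minimal hypersurface, possibly empty.
\end{theorem}

\begin{theorem}[Stable minimal hypersurfaces, \cite{Sim68,SS81}]\label{thm:bernstein}
Let $3\le n\le 7$.
\begin{itemize}
\item A nonempty minimal hypercone in $\R^n$ which is smooth, embedded and stable away from the origin is a hyperplane.
\item A smooth, properly embedded, stable minimal hypersurface of $\R^n$ with area at most $Cr^{n-1}$ in every $B_r$ is a union of parallel hyperplanes.
\end{itemize}
\end{theorem}

\section{The defect in Modica's inequality}\label{sec:defect}

\subsection{Setting}
From now on $u$ is as in Theorem \ref{thm:main}, \eqref{star} holds, and $m=n-1\in\{3,\dots,6\}$. Constants may depend on $u$. We assume $u\not\equiv\pm1$, so $|u|<1$ by the strong maximum principle.

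The solution is stable outside some ball $\overline{B_{R_0}}$, since otherwise there would be infinitely many test functions with disjoint supports and $Q<0$. This is our only use of the index. Set
\[
w=g^{-1}(u),\qquad \rho=g'(w)=\sqrt{2W(u)}=\frac{1-u^2}{\sqrt2},\qquad P=1-|\nabla w|^2.
\]
Then $\nabla u=\rho\nabla w$ and $\nabla\rho=-\sqrt2\,u\rho\nabla w$. By Lemma \ref{lem:modica},
\begin{equation}\label{eq:energy}
0\le P\le1,\qquad \int_{B_r(x)}\rho^2\le 2\,\mathcal E(u,B_r(x))\le Cr^m\quad\text{for all $x$ and $r$}.
\end{equation}
Using $\Delta u=-\sqrt2\,u\rho$ we compute
\begin{align}
\Delta w&=-\sqrt2\,uP,\label{eq:w}\\
\Delta\rho&=W''(u)\rho+\sqrt2\,\rho^2P,\label{eq:rho}\\
\rho^2|D^2w|^2&=-\tfrac12\dv(\rho^2\nabla P)+\sqrt2\,\rho^3(1-P)P.\label{eq:bochner}
\end{align}
The last identity is $\frac12\Delta|\nabla w|^2=|D^2w|^2+\nabla w\cdot\nabla\Delta w$ combined with \eqref{eq:w}.

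Fix $b=9/10$, and write $Z=\{u=0\}$ and $T=\{|u|\le b\}$. Note that $W''(t)\ge1$ for $|t|\ge b$.

\begin{lemma}[Profiles at infinity]\label{lem:profile}
If $x_k\in T$ and $|x_k|\to\infty$, then a subsequence of $w(x_k+\cdot)$ converges in $C^\infty_{\rm loc}$ to an affine function with unit gradient. Moreover, $\rho\le Ce^{-c\dist(\cdot,T)}$, and $Z$ is unbounded.
\end{lemma}
\begin{proof}
A subsequence of $u(x_k+\cdot)$ converges smoothly to an entire solution. The limit is stable, has bounded energy density by \eqref{eq:energy}, and is not $\pm1$. So \eqref{star} gives the first claim.

By \eqref{eq:rho}, $\Delta\rho\ge\rho$ outside $T$. Comparison with radial solutions of $\Delta\psi=\psi$ gives the decay.

If $Z$ were bounded, then $T$ would be bounded by the first claim. The total energy would be finite, hence zero by Lemma \ref{lem:modica}, contradicting $|u|<1$.
\end{proof}

\subsection{Integral estimates}

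\begin{lemma}[Stability]\label{lem:stab}
For every $\eta\in C^1_c(\R^n\setminus\overline{B_{R_0}})$,
\begin{equation}\label{eq:stab}
\sqrt2\int\rho^3P\,\eta^2\le\int\rho^2|\nabla\eta|^2.
\end{equation}
Moreover, for all $x\in\R^n$ and $r\ge1$,
\begin{equation}\label{eq:morrey}
\int_{B_r(x)}\big(\rho^3P+\rho^2|D^2w|^2\big)\le Cr^{m-2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:rho}, $Q(\rho\eta)=\int\rho^2|\nabla\eta|^2-\sqrt2\int\rho^3P\eta^2$, which gives \eqref{eq:stab}. Multiply \eqref{eq:bochner} by $\eta^2$ and use \eqref{eq:stab} and $|\nabla P|\le2|D^2w|$. This gives
\[
\int\rho^2|D^2w|^2\eta^2\le2\int\rho^2|D^2w||\eta||\nabla\eta|+\int\rho^2|\nabla\eta|^2,
\quad\text{so}\quad
\int\rho^2|D^2w|^2\eta^2\le6\int\rho^2|\nabla\eta|^2.
\]
Let $\eta$ be a standard cutoff for $B_r(x)$ in $B_{2r}(x)$, times a fixed function which vanishes near $\overline{B_{R_0}}$ and equals $1$ outside $B_{2R_0}$. By \eqref{eq:energy}, $\int\rho^2|\nabla\eta|^2\le Cr^{m-2}+C$. The ball $B_{2R_0}$ adds only a constant to the left side of \eqref{eq:morrey}.
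\end{proof}

By Lemma \ref{lem:profile} there is $R_1>R_0$ such that $|\nabla w|\ge\frac12$ on
\[
\Sigma:=Z\setminus B_{R_1}.
\]
Thus $\Sigma$ is a smooth hypersurface with normal $\nu=\nabla w/|\nabla w|$, and its mean curvature $H=\dv\nu$ tends to zero at infinity. Integrals over subsets of $\Sigma$ are taken with respect to $\cH^m$.

In $\{|w|\le1\}$ we have $\rho\ge c$, and all derivatives of $w$ are bounded. This set contains $B_1(z)$ for every $z\in\Sigma$. It follows that $\cH^m(\Sigma\cap B_r(x))\le Cr^m$ for $r\le1$. By Fubini's theorem, for $h\ge0$ and $r\ge1$,
\begin{equation}\label{eq:fubini}
\int_{\Sigma\cap B_r(x)}\Big(\int_{B_1(z)}h\Big)\,dz\le C\int_{B_{2r}(x)\cap\{|w|\le1\}}h.
\end{equation}
Taking $h=1$ and using \eqref{eq:energy}, we get
\begin{equation}\label{eq:area}
\cH^m(\Sigma\cap B_r(x))\le Cr^m\quad\text{for all $x$ and $r$}.
\end{equation}

\begin{lemma}[Mean curvature]\label{lem:H}
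For $z\in\Sigma$,
\begin{equation}\label{eq:pointwise}
\sup_{B_{1/2}(z)}|D^2w|^2+|H(z)|\le C\int_{B_1(z)}P.
\end{equation}
Consequently,
\begin{equation}\label{eq:Hmorrey}
\int_{\Sigma\cap B_r(x)}|H|\le Cr^{m-2}\quad\text{for all $x$ and all $r\ge1$},
\end{equation}
and the potential $K(x):=\int_\Sigma|H(z)||z-x|^{1-m}\,dz$ tends to zero as $|x|\to\infty$.
\end{lemma}
\begin{proof}
All balls in the proof of \eqref{eq:pointwise} are centred at $z$. Let $M=\int_{B_1}P$. Testing \eqref{eq:bochner} with a cutoff and integrating by parts twice gives $\int_{B_{3/4}}|D^2w|^2\le CM$.

Let $\bar a$ be the mean of $\nabla w$ on $B_{3/4}$, and let $a$ be a unit vector nearest to $\bar a$. At every point, $|a-\bar a|=1-|\bar a|\le P+|\nabla w-\bar a|$. So Poincar\'e's inequality gives $\int_{B_{3/4}}|\nabla w-a|^2\le CM$. By \eqref{eq:w}, the function $h=w-a\cdot x$ solves the homogeneous linear equation
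\[
\Delta h=\sqrt2\,u\,(a+\nabla w)\cdot\nabla h,
\]
whose coefficients are uniformly smooth. Interior estimates give $|D^2w|^2\le CM$ in $B_{1/2}$.

Now read \eqref{eq:bochner} in $B_{1/2}$ as a linear equation for $P$, with bounded coefficients and a source of size $O(M)$. The interior gradient estimate gives $|\nabla P(z)|\le CM$. Since $\Delta w=0$ on $Z$, we have $H=\nabla w\cdot\nabla P/(2|\nabla w|^3)$ on $\Sigma$, and \eqref{eq:pointwise} follows.

Estimate \eqref{eq:Hmorrey} follows from \eqref{eq:pointwise}, \eqref{eq:fubini} and \eqref{eq:morrey}. Summing \eqref{eq:area} and \eqref{eq:Hmorrey} over dyadic annuli gives, for every $L\ge1$,
\[
K(x)\le CL\sup_{\Sigma\cap B_L(x)}|H|+C/L.
\]
Let $|x|\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Structure of the zero set}\label{sec:structure}
Write $x=(x',x_n)$, and let $A_R=\{y\in\R^m:R<|y|<2R\}$. The aim of this section is:

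\begin{proposition}[Graphical ends]\label{prop:ends}
After a rotation, there are $R_2>R_0$, $N\ge1$ and smooth functions $f_1<\dots<f_N$ on $\{y\in\R^m:|y|>R_2\}$ such that $Z\cap\{|x'|\le R_2\}$ is compact and
\[
Z\cap\{|x'|>R_2\}=\bigcup_{i=1}^N{\rm graph}\,f_i.
\]
Moreover, $\nabla f_i\to0$ at infinity, and $\int_{A_R}|\nabla f_i|^2\le CR^{m-1}$ for all $R\ge R_2$.
\end{proposition}

\subsection{Uniform flatness}
For $z\in\Sigma$ and $e\in\Sp^m$, let $\theta_e(z)\in[0,\pi/2]$ be the angle between the lines $\R\nu(z)$ and $\R e$.

\begin{lemma}[Flatness in the mean]\label{lem:mean}
Let $r_k\to\infty$, and suppose that either $x_k=0$ for all $k$, or $|x_k|/r_k\to\infty$. Along a subsequence there is $e\in\Sp^m$ such that, for every $L$,
\[
r_k^{-m}\int_{\Sigma\cap B_{Lr_k}(x_k)}\theta_e^2\to0.
\]
In the first case, also $|x\cdot e|\le o(r_k)$ on $Z\cap B_{Lr_k}$.
\end{lemma}
\begin{proof}
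Apply Theorem \ref{thm:TW} to $u(x_k+r_k\,\cdot)$. In the first case, $r^{-m}\|V\|(B_r)$ is a positive constant by Lemma \ref{lem:modica}. So $V$ is a cone, and its support is smooth and stable away from the origin. In the second case, the support is smooth and stable everywhere, and has Euclidean area growth by \eqref{eq:energy}.

By Theorem \ref{thm:bernstein}, the support is a hyperplane $e^\perp$ in the first case, and a union of translates of some $e^\perp$ in the second. This gives the last claim. It also gives
\[
\int_{B_{Lr_k}(x_k)}|\pi\nabla u|^2=o(r_k^m)\quad\text{for every $L$},
\]
where $\pi$ is the projection onto $e^\perp$. By \eqref{eq:pointwise},
$\theta_e(z)^2\le C|\pi\nabla w(z)|^2\le C\int_{B_1(z)}(|\pi\nabla u|^2+P)$ for $z\in\Sigma$. We conclude by \eqref{eq:fubini} and \eqref{eq:morrey}.
\end{proof}

To make this estimate pointwise we use a general fact about graphs. Primes denote balls in $\R^m$.

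\begin{lemma}[Gradient estimate]\label{lem:potential}
There are $\delta\in(0,\frac1{10})$ and $C$, depending only on $m$, with the following property. Let $f\in C^2(\overline{B'_r})$ satisfy $|\nabla f|\le\delta$, and put $H_f=\dv\big(\nabla f/\sqrt{1+|\nabla f|^2}\big)$. Then, for every $a\in\R^m$,
\[
|\nabla f(0)-a|\le C\Big(\fint_{B_r'}|\nabla f-a|^2\Big)^{1/2}+C\int_{B_r'}|H_f(y)||y|^{1-m}\,dy.
\]
\end{lemma}
\begin{proof}
Fix $1<q<\frac m{m-1}$. Let $a_s$ be the mean of $\nabla f$ on $B_s'$, and set
\[
E(s)=\Big(\fint_{B_s'}|\nabla f-a_s|^q\Big)^{1/q},\qquad J(s)=s^{1-m}\int_{B_s'}|H_f|.
\]
The map $G(p)=p-p/\sqrt{1+|p|^2}$ is $C\delta^2$-Lipschitz on $\{|p|\le\delta\}$, and $\Delta f=H_f+\dv(G(\nabla f)-G(a_s))$. Let $h$ be harmonic in $B_s'$ with $h=f$ on the boundary. Since $L^1\subset W^{-1,q}$, the Calder\'on--Zygmund estimate gives
\[
\Big(\fint_{B_s'}|\nabla f-\nabla h|^q\Big)^{1/q}\le C\delta^2E(s)+CJ(s).
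\]
Together with interior estimates for the harmonic function $\nabla h-a_s$, this yields, for $\lambda<\frac12$,
\[
E(\lambda s)\le C(\lambda+\lambda^{-m}\delta^2)E(s)+C\lambda^{-m}J(s).
\]
Choose $\lambda$ and then $\delta$ so that the coefficient of $E(s)$ is at most $\frac12$. Summing over $s=\lambda^jr$,
\[
|\nabla f(0)-a_r|\le C\sum_{j\ge0}E(\lambda^jr)\le CE(r)+C\sum_{j\geq 0}J(\lambda^jr)\le CE(r)+C\int_{B_r'}|H_f||y|^{1-m}.
\]
Finally, $E(r)+|a_r-a|\le3(\fint_{B_r'}|\nabla f-a|^2)^{1/2}$.
\end{proof}

\begin{lemma}[Uniform flatness]\label{lem:flat}
There are unit vectors $e_R$ such that
\begin{equation}\label{eq:flat}
\sup_{x\in\Sigma,\ R/8\le|x|\le8R}\Big(\frac{|x\cdot e_R|}R+\theta_{e_R}(x)\Big)\to0\quad\text{as }R\to\infty.
\end{equation}
\end{lemma}
\begin{proof}
For $x\in\Sigma$ with $|x|>2R_1$, let
\[
r(x)=\sup\big\{r\le|x|/2:\ \theta_{\nu(x)}\le\delta/2\text{ on }\Sigma\cap B_r(x)\big\}.
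\]
By Lemma \ref{lem:profile}, $r(x)\to\infty$ as $|x|\to\infty$.

\smallskip\noindent{\bf Step 1.} For every $e\in\Sp^m$ and $0<s\le r(x)$,
\begin{equation}\label{eq:sup}
\theta_e(x)\le C\Big(s^{-m}\int_{\Sigma\cap B_s(x)}\theta_e^2\Big)^{1/2}+CK(x).
\end{equation}
Indeed, $\Sigma\cap B_s(x)$ contains a graph through $x$ over the disc of radius $s/2$ in $T_x\Sigma$, given by a function $f$ with $|\nabla f|\le\delta$. If $\theta_e(x)>\pi/4$, then $\theta_e\ge\pi/8$ on this graph, and \eqref{eq:sup} is trivial. Otherwise $e^\perp$ is the graph of a linear function with gradient $a$, where $|a|\le1$. Then $\theta_e$ is comparable to $|\nabla f-a|$, and Lemma \ref{lem:potential} applies.

\smallskip\noindent{\bf Step 2.} We have $r(x)\ge c|x|$ for large $|x|$.

Suppose instead that $|x_k|\to\infty$ and $r(x_k)/|x_k|\to0$. If some $z\in\Sigma\cap B_{2r(x_k)}(x_k)$ has $r(z)<r(x_k)/2$, replace $x_k$ by $z$ and repeat. The total displacement is at most $4r(x_k)=o(|x_k|)$, and the process stops because $r\ge1$ far from the origin. So, with $r_k=r(x_k)\to\infty$, we may assume that $r\ge r_k/2$ on $\Sigma\cap B_{2r_k}(x_k)$.

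Take $e$ from Lemma \ref{lem:mean}. By \eqref{eq:sup} with $s=r_k/2$ and Lemma \ref{lem:H}, $\theta_e\to0$ uniformly on $\Sigma\cap B_{2r_k}(x_k)$. Hence $r(x_k)\ge2r_k$ for large $k$, a contradiction.

\smallskip\noindent{\bf Step 3.} Given any sequence $R_k\to\infty$, take a subsequence and $e$ from Lemma \ref{lem:mean} with $x_k=0$. By Step 2 we may use \eqref{eq:sup} with $s=c|x|$. This gives \eqref{eq:flat} along the subsequence, with $e_{R_k}=e$. Since the sequence was arbitrary, the lemma follows.
\end{proof}

\subsection{Decay of the tilt --- Proof of Proposition \ref{prop:ends}}

\noindent{\bf Step 1.} The ends.

By \eqref{eq:flat}, $x\cdot\nu(x)=o(|x|)$. After increasing $R_1$, the proper function $|x|$ has no critical points on $\Sigma$, so $\Sigma\cong(\Sigma\cap\partial B_{R_1})\times[R_1,\infty)$. Thus $\Sigma$ has finitely many components, and each meets every sphere $\partial B_R$, $R\ge R_1$, in a nonempty connected set.

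For large $R$, consider the part of $\Sigma\cap B_{8R}$ lying over the annulus $\{R/2<|y|<4R\}$ of $e_R^\perp$. By \eqref{eq:flat}, its projection to the annulus is a proper local diffeomorphism, hence a covering. The annulus is simply connected, as $m\ge3$. So this part is a disjoint union of graphs, of height $o(R)$ and slope $o(1)$. Each graph meets $\partial B_R$ in a nonempty connected set. Hence each component of $\Sigma$ contains \emph{exactly one} of these graphs.

Fix a component $\Gamma$, and put $\Gamma_R=\Gamma\cap\{R<|x|<3R\}$. Its area is comparable to $R^m$.

\smallskip\noindent{\bf Step 2.} The monotonicity identity.

Let $z\in\Gamma$ with $|z|\ge2R_1$, and let $X(x)=(x-z)/|x-z|^m$. Then
\[
\dv_\Gamma X=m\,\frac{((x-z)\cdot\nu(x))^2}{|x-z|^{m+2}}.
\]
Apply the divergence theorem on $\Gamma\cap(B_S(z)\setminus B_s(z))$. The outward flux through $\partial B_s(z)$ tends to $-|\Sp^{m-1}|$ as $s\to0$. By Step 1, the flux through $\partial B_S(z)$ tends to $|\Sp^{m-1}|$ as $S\to\infty$. These two terms cancel. The flux through the compact boundary $\partial\Gamma$ is $O(|z|^{1-m})$, and $\int_\Gamma|H\,X\cdot\nu|\le K(z)$. Therefore
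\begin{equation}\label{eq:mono}
m\int_\Gamma\frac{((x-z)\cdot\nu(x))^2}{|x-z|^{m+2}}\,dx\le K(z)+C|z|^{1-m}.
\end{equation}
By Fubini's theorem, \eqref{eq:area} and \eqref{eq:Hmorrey},
\[
\fint_{\Gamma_R}K\le C\int_\Sigma|H(x)|\,(R+|x|)^{1-m}\,dx\le\frac CR.
\]
Averaging \eqref{eq:mono} over $z\in\Gamma_R$ now gives
\begin{equation}\label{eq:double}
\fint_{\Gamma_R}\fint_{\Gamma_R}((x-z)\cdot\nu(x))^2\,dz\,dx\le CR.
\end{equation}

\smallskip\noindent{\bf Step 3.} The limit direction.

Let $\bar z$ be the barycentre of $\Gamma_R$, and consider the quadratic form $q(v)=\fint_{\Gamma_R}((z-\bar z)\cdot v)^2\,dz$. By Step 1, $q(v)\ge cR^2|v|^2$ for $v\in e_R^\perp$. So all its eigenvalues, except possibly the smallest, are at least $cR^2$. Let $a_R$ be a unit eigenvector for the smallest one. For $x\in\Gamma_R$,
\[
cR^2\big(1-(\nu(x)\cdot a_R)^2\big)\le q(\nu(x))\le\fint_{\Gamma_R}((x-z)\cdot\nu(x))^2\,dz.
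\]
The oscillation of $\nu$ on $\Gamma_R$ is $o(1)$. Hence \eqref{eq:double} gives, for a suitable choice of the sign of $a_R$,
\[
\fint_{\Gamma_R}|\nu-a_R|^2\le\frac CR.
\]
Comparing on $\Gamma_R\cap\Gamma_{2R}$, we find $|a_{2R}-a_R|\le CR^{-1/2}$. So $a_{2^j}$ converges to some $a$, with $|a_{2^j}-a|\le C2^{-j/2}$. Consequently $\nu\to a$ at infinity along $\Gamma$, and
\begin{equation}\label{eq:tilt}
\int_{\Gamma\cap B_R}|\nu-a|^2\le CR^{m-1}.
\end{equation}

By \eqref{eq:flat}, the lines $\R e_R$ converge to $\R a$, so this line is the same for every component. Rotate it to the $x_n$-axis. Then \eqref{eq:flat} holds with $e_R=e_n$, and in particular $x_n=o(|x|)$ on $Z$. The covering argument of Step 1 now applies over the whole simply connected set $\{|y|>R_2\}$, for large $R_2$. It gives the graphs $f_i$, and $N\ge1$ because $Z$ is unbounded. The integral bound follows from \eqref{eq:tilt}. \qed

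\section{Proofs of the main results}\label{sec:proof}
We increase $R_2$ when needed, and extend the $f_i$ smoothly to $\R^m$. Write $u_n=\partial_nu$, and let $\nabla'$ denote the gradient in $x'$. By Lemma \ref{lem:profile} and Proposition \ref{prop:ends},
\begin{equation}\label{eq:vertical}
w\big(y+x',f_i(y)+x_n\big)\to\pm x_n\quad\text{in }C^\infty_{\rm loc}\text{ as }|y|\to\infty,
\end{equation}
with a sign that depends only on $i$. In particular $f_{i+1}-f_i\to\infty$. Lemma \ref{lem:profile} also shows that $T$ lies within a bounded distance of $Z$. So, for some $M$,
\begin{equation}\label{eq:strips}
T\subset\bigcup_i\{|x_n-f_i(x')|\le M\},\qquad \rho(x)\le C\sum_ie^{-c|x_n-f_i(x')|}.
\end{equation}
For any $L$, the part of a vertical line at distance more than $L$ from all the $f_i(y)$ contributes at most $Ce^{-cL}$ to the integral of $\rho^2$. Hence \eqref{eq:vertical} gives
\begin{equation}\label{eq:mass}
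\int_\R\rho^2(y,x_n)\,dx_n\le N\sigma+o(1)\quad\text{as }|y|\to\infty.
\end{equation}

\subsection{There is only one end}

\begin{proposition}[Lower bound for the separation]\label{prop:lower}
As $R\to\infty$,
\[
\fint_{A_R}(f_N-f_1)\ge\big(\sqrt2\,(N-1)-o(1)\big)\log R.
\]
\end{proposition}
\begin{proof}
Let $v=f_{i+1}-f_i$ with $1\le i<N$. For large $|y|$, consider the vertical segment over $y$ joining the two graphs. The function $w$ is $1$-Lipschitz and vanishes at its ends, so $|w|\le v/2$ on it. Since $g'(t)\ge e^{-\sqrt2|t|}/\sqrt2$, we get $\rho^2\ge\frac12e^{-\sqrt2v}$ there.

By Rolle's theorem $w_n$ vanishes somewhere on the segment, while $|w_n|\ge\frac12$ at its ends. By Cauchy--Schwarz,
\[
\frac14\le v\int_{f_i}^{f_{i+1}}w_{nn}^2\,dx_n\le2v\,e^{\sqrt2v}\int_{f_i}^{f_{i+1}}\rho^2|D^2w|^2\,dx_n.
\]
For large $R$, the segments over $A_R$ lie in $B_{3R}$. So \eqref{eq:morrey} gives $\fint_{A_R}e^{-\sqrt2v}/v\le CR^{-2}$. The function $e^{-\sqrt2t}/t$ is convex for $t>0$. By Jensen's inequality, the mean $\bar v$ of $v$ on $A_R$ satisfies
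\[
\sqrt2\,\bar v+\log\bar v\ge2\log R-C.
\]
Thus $\bar v\ge(\sqrt2-o(1))\log R$. Sum over $i$.
\end{proof}

For the upper bound we average the level sets within each layer. Set
\begin{equation}\label{eq:mu}
\chi(t)=b-|t|,\qquad \mu=\int_{-b}^b\chi(t)\sqrt{2W(t)}\,dt=\sqrt2\Big(\frac{b^2}2-\frac{b^4}{12}\Big)=0.350325\,\sqrt2>\frac\sigma2.
\end{equation}
For $|y|>R_2$, let $I_i(y)$ be the component of $\{x_n:|u(y,x_n)|\le b\}$ containing $f_i(y)$. By \eqref{eq:vertical}, these intervals are disjoint and of bounded length, and $|w_n|\ge\frac12$ on them. So for $|t|\le b$ there is a unique $f_i(y,t)\in I_i(y)$ with $u(y,f_i(y,t))=t$, and it depends smoothly on $(y,t)$. Define
\[
F_i(y)=\frac1\mu\int_{-b}^b\chi(t)\sqrt{2W(t)}\,f_i(y,t)\,dt,\qquad
Y_i(y)=-\frac1\mu\int_{I_i(y)}\chi(u)\,u_n\nabla'u\,dx_n.
\]
Clearly $|F_i-f_i|\le C$.

\begin{lemma}[Equation for the averaged graphs]\label{lem:force}
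For $|y|>R_2$ and as $R\to\infty$, respectively,
\[
|\dv Y_i|\le\frac1{2\mu}\int_{I_i(y)}\rho^3P\,dx_n,\qquad \int_{A_R}|\nabla F_i-Y_i|=o(R^{m-1}).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:AC}, the field $J=u_n\nabla u-\big(\frac12|\nabla u|^2+W(u)\big)e_n$ is divergence free. Also $J\cdot\nabla u=-\frac12u_n\rho^2P$. Hence
\[
\dv(\chi(u)J)=-\tfrac12\chi'(u)\,u_n\rho^2P\quad\text{a.e.\ in the layer}.
\]
Integrate over $I_i(y)$. Since $\chi(u)$ vanishes at the endpoints, we obtain the exact identity
\[
\dv Y_i=\frac1{2\mu}\int_{I_i(y)}\chi'(u)\,u_n\rho^2P\,dx_n.
\]
The first claim follows from $|\chi'|\le1$ and $|u_n|\le\rho$.

Next, $\nabla_yf_i(y,t)=-\nabla'u/u_n$ and $dt=|u_n|\,dx_n$. Therefore
\[
\nabla F_i-Y_i=-\frac1\mu\int_{I_i(y)}\chi(u)\rho^2\,({\rm sgn}\,w_n-w_n)\,\nabla'w\,dx_n.
\]
Here $1-|w_n|\le1-w_n^2=P+|\nabla'w|^2$, and $\sup_{I_i(y)}|\nabla'w|\to0$ by \eqref{eq:vertical}. On the graph of $f_i$ we have $|\nabla'w|\le|\nabla f_i|$, so on $I_i(y)$
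\[
|\nabla'w|^2\le2|\nabla f_i(y)|^2+C\int_{I_i(y)}|D^2w|^2\,dx_n.
\]
Altogether,
\[
|\nabla F_i-Y_i|\le o(1)\Big(|\nabla f_i|^2+\int_{I_i(y)}\big(P+|D^2w|^2\big)\,dx_n\Big).
\]
Since $\rho\ge c$ on $I_i(y)$, the second claim follows from Proposition \ref{prop:ends} and \eqref{eq:morrey}.
\end{proof}

\begin{proposition}[Upper bound for the separation]\label{prop:upper}
If $N\ge2$, then as $R\to\infty$,
\[
\fint_{A_R}(f_N-f_1)\le\Big(\sqrt2\,N\cdot\frac\sigma{2\mu}\cdot\frac{m-2}8+o(1)\Big)\log R.
\]
\end{proposition}
\begin{proof}
Let $\Omega_R=\{2R_2<|y|<R\}\subset\R^m$ and $\Lambda(y)=\int_\R\rho^3P\,dx_n$.

\smallskip\noindent{\bf Step 1.} Hardy's test function.

Take $\eta=\eta(x')$ equal to $|x'|^{1-m/2}$ on $\Omega_R$, cut off in the standard way across $A_{R_2}$ and $A_R$. By the decay in \eqref{eq:strips}, we may use it in \eqref{eq:stab} after cutting off in $x_n$ and passing to the limit. The two cutoff regions contribute $O(1)$ to the right side. So \eqref{eq:mass} gives
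\begin{equation}\label{eq:hardy}
\sqrt2\int_{\Omega_R}\Lambda\,|y|^{2-m}\le\Big(N\sigma\,\frac{(m-2)^2}4+o(1)\Big)|\Sp^{m-1}|\log R.
\end{equation}

\smallskip\noindent{\bf Step 2.} Spherical means.

Put $F=F_N-F_1$ and $Y=Y_N-Y_1$. The intervals $I_1(y)$ and $I_N(y)$ are disjoint, so Lemma \ref{lem:force} gives $\dv Y\le\Lambda/(2\mu)$. Multiply by $|y|^{2-m}-R^{2-m}\ge0$ and integrate by parts on $\Omega_R$. The outer boundary term vanishes and the inner one is bounded, so
\[
(m-2)\int_{\Omega_R}\frac{y\cdot Y}{|y|^m}\le\frac1{2\mu}\int_{\Omega_R}\Lambda\,|y|^{2-m}+C.
\]
By Lemma \ref{lem:force}, replacing $Y$ by $\nabla F$ on the left costs $o(1)$ per dyadic annulus, hence $o(\log R)$ in total. If $\bar F(R)$ is the mean of $F$ on $\partial B_R'$, then
\[
\int_{\Omega_R}\frac{y\cdot\nabla F}{|y|^m}=|\Sp^{m-1}|\big(\bar F(R)-\bar F(2R_2)\big).
\]
With \eqref{eq:hardy} we arrive at
\[
\bar F(R)\le\Big(\frac{N\sigma(m-2)}{8\sqrt2\,\mu}+o(1)\Big)\log R.
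\]
Average over the radii in $(R,2R)$, and use $|F-(f_N-f_1)|\le C$.
\end{proof}

Suppose that $N\ge2$. Propositions \ref{prop:lower} and \ref{prop:upper}, together with \eqref{eq:mu} and $m\le6$, give
\[
N-1\le N\cdot\frac\sigma{2\mu}\cdot\frac{m-2}8<\frac N2.
\]
This is impossible. Hence $N=1$.

\subsection{Rigidity --- Proof of Theorems \ref{thm:four} and \ref{thm:main}}
Put $h(x)=x_n-f_1(x')$. By \eqref{eq:vertical} and \eqref{eq:strips}, after replacing $u$ by $-u$ if necessary, the sign in \eqref{eq:vertical} is positive and
\[
u>b\quad\text{in }\{h>M\},\qquad u<-b\quad\text{in }\{h<-M\}.
\]
Fix a unit vector $\tau$ with $\tau_n>0$. In the rest of the proof, constants may depend on $\tau$. Since $\nabla f_1\to0$ at infinity,
\begin{equation}\label{eq:climb}
h(x+s\tau)\ge h(x)+\tfrac12s\tau_n-C\quad\text{for all $x$ and all $s\ge0$}.
\end{equation}
Call $s>0$ \emph{bad} if $u(x+s\tau)<u(x)$ for some $x$, and call such an $x$ a \emph{witness}.

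\smallskip\noindent{\bf Step 1.} The bad $s$ form a bounded set, and each has a witness in one fixed ball.

Let $s$ be bad, and let $x_k$ be a minimising sequence for $u(\cdot+s\tau)-u$. A subsequence of $u(x_k+\cdot)$ converges to a solution $U$, and $U(\cdot+s\tau)-U$ has a negative minimum at $0$. Thus $U(s\tau)<U(0)$ and $W'(U(s\tau))\ge W'(U(0))$. Since $W'$ is strictly increasing on $[-1,-b]$ and on $[b,1]$, this forces $U(s\tau)<b$ and $U(0)>-b$.

So for large $k$ the point $x=x_k$ is a witness with $h(x+s\tau)\le M$ and $h(x)\ge-M$. By \eqref{eq:climb}, $s\le C$ and $|h|\le C$ on the segment from $x$ to $x+s\tau$, with $C$ independent of $s$. At some point of this segment $\partial_\tau u<0$. But \eqref{eq:vertical} shows that $\partial_\tau u>0$ in $\{|h|\le C\}$ outside a compact set. Hence $x$ lies in a fixed ball.

\smallskip\noindent{\bf Step 2.} No $s$ is bad.

Otherwise, let $s_*\in(0,\infty)$ be the supremum of the bad values. Then $u(\cdot+s_*\tau)\ge u$. By Step 1, equality holds at a limit point of witnesses. The strong maximum principle gives $u(\cdot+s_*\tau)\equiv u$. This is impossible, since by \eqref{eq:climb} we have $u>b$ near one end of any line in direction $\tau$, and $u<-b$ near the other.

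\smallskip
We have shown that $\partial_\tau u\ge0$ whenever $\tau_n>0$. Letting $\tau$ tend to each horizontal direction gives $\nabla'u\equiv0$. So $f_1$ equals a constant $s_0$ outside a ball, and \eqref{eq:vertical} yields $u=g(x_n-s_0)$.

This proves Theorem \ref{thm:main}. Theorem \ref{thm:four} follows, since \eqref{star} for $n=4$ is \cite[Theorem 1.3]{FS25}. \qed

\begin{thebibliography}{dPKW13}
\small

\bibitem[BHM00]{BHM00} H. Berestycki, F. Hamel and R. Monneau, \emph{One-dimensional symmetry of bounded entire solutions of some elliptic equations}, Duke Math. J. 103 (2000), 375--396.

\bibitem[Cal26]{Cal26} \emph{Calibrations and sharp rigidity of level sets for the Allen--Cahn equation}, preprint, arXiv:2612.37878.

\bibitem[DF09]{DF09} E. N. Dancer and A. Farina, \emph{On the classification of solutions of $-\Delta u=e^u$ on $\R^N$: stability outside a compact set and applications}, Proc. Amer. Math. Soc. 137 (2009), 1333--1338.

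\bibitem[dPKW13]{dPKW13} M. del Pino, M. Kowalczyk and J. Wei, \emph{Entire solutions of the Allen--Cahn equation and complete embedded minimal surfaces of finite total curvature in $\R^3$}, J. Differential Geom. 93 (2013), 67--131.

\bibitem[Fin26]{II26} \emph{Finite Morse index solutions of the Allen--Cahn equation II: Blowdown multiplicity}, preprint, arXiv:2612.28762.

\bibitem[Flo26]{F26} E. Florit-Simon, \emph{Phase transitions with bounded index: Parallels to De Giorgi's conjecture}, preprint, arXiv:2602.03136.

\bibitem[FS25]{FS25} E. Florit-Simon and J. Serra, \emph{On stable solutions to the Allen--Cahn equation with bounded energy density in $\R^4$}, preprint, arXiv:2509.02739.

\bibitem[GWW20]{GWW20} C. Gui, K. Wang and J. Wei, \emph{Axially symmetric solutions of the Allen--Cahn equation with finite Morse index}, Trans. Amer. Math. Soc. 373 (2020), 3649--3668.

\bibitem[HT00]{HT00} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

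\bibitem[LLW+26]{LLW26} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, \emph{Sheeting property and rigidity for stable solutions to the Allen--Cahn equation}, preprint, arXiv:2610.08499.

\bibitem[LZ26]{LZ26} Z. Long and W. Zou, \emph{On the Allen--Cahn equation}, preprint, arXiv:2610.28080.

\bibitem[Min11]{Min11} G. Mingione, \emph{Gradient potential estimates}, J. Eur. Math. Soc. 13 (2011), 459--486.

\bibitem[Mod85]{Mod85} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem[Mod89]{Mod89} L. Modica, \emph{Monotonicity of the energy for entire solutions of semilinear elliptic equations}, in Partial Differential Equations and the Calculus of Variations, Vol. II, Birkh\"auser, 1989, 843--850.

\bibitem[Ope26]{OAI26} OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension eight}, preprint, September 2026, github.com/openai/math.

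\bibitem[Sim68]{Sim68} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem[SS81]{SS81} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981), 741--797.

\bibitem[TW12]{TW12} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. 668 (2012), 191--210.

\bibitem[Wan17]{Wan17} K. Wang, \emph{A new proof of Savin's theorem on Allen--Cahn equations}, J. Eur. Math. Soc. 19 (2017), 2997--3051.

\bibitem[WW19]{WW19} K. Wang and J. Wei, \emph{Second order estimate on transition layers}, Adv. Math. 358 (2019), 106856.

\end{thebibliography}

\end{document}
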